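\documentclass[]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{The Margulis--Soifer dichotomy fails in both directions for finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finitely presented group embeds in the Frattini subgroup of a finitely presented group all of whose maximal subgroups have finite index. In the opposite direction, we construct a finitely presented solvable group with continuum many maximal subgroups of infinite index, and an infinite finitely presented solvable primitive group with finitely presented point stabilizers. We also show that the Frattini subgroup of a finitely presented solvable group need not be locally nilpotent. Some questions are collected in the last section.
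\end{abstract}

\section{Introduction}

Let $\mathcal{MF}$ be the class of groups all of whose maximal subgroups have finite index. Margulis and Soifer \cite{ms} proved that a finitely generated linear group belongs to $\mathcal{MF}$ exactly when it is virtually solvable. Maximal subgroups of infinite index have since been found in many families of groups with free subgroups \cite{gg,ho}; an account is given in \cite{ggs}.

\medskip

For arbitrary finitely generated groups, both implications are false. P.~Hall \cite{hall59} found a solvable group outside $\mathcal{MF}$, and Pervova \cite{per} showed that the first Grigorchuk group lies in $\mathcal{MF}$. Her theorem has been extended to other groups acting on rooted trees, such as the Basilica group \cite{fra}. None of these three groups is finitely presented, and as far as we know, neither implication has been decided for finitely presented groups. Hall's example cannot be repaired by passing to a finitely presented cover. It maps onto $\Z\wr\Z$, so every such cover contains a non-abelian free subgroup \cite{bs}.

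\medskip

We show that both implications fail for finitely presented groups. In fact, membership in $\mathcal{MF}$ places no restriction on the subgroups.

\begin{thm}\label{thm:main}
There is a finitely presented group $\Delta$, all of whose maximal subgroups have finite index, with the following properties.

a) Every finitely presented group embeds in the Frattini subgroup of a finitely presented quotient of $\Delta$.

b) Every countable group embeds in the Frattini subgroup of a quotient of $\Delta$.
\end{thm}

Since $\mathcal{MF}$ is closed under quotients, every finitely presented group embeds in a finitely presented member of $\mathcal{MF}$. The group $\Delta$ is SQ-universal and contains non-abelian free subgroups, yet it has no proper profinitely dense subgroup.

\medskip

The group $\Delta$ is built from locally constant functions on a compact space on which a metabelian group acts. Along certain ``axes'' of this space the functions take values in finite groups, and away from the axes they take values in very large groups. Spreading generators over sparse supports goes back to the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{nn}. We show that the generators still generate after they are modified arbitrarily away from one fixed point. To get a finite presentation we use a subsystem of Ledrappier's shift \cite{led} together with Steinberg relations.

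\medskip

On the solvable side, Hall's work shows that finitely generated metanilpotent groups lie in $\mathcal{MF}$. The same holds for finitely generated groups with a nilpotent normal subgroup and a virtually polycyclic quotient; see \cite{cor}. Finitely presented solvable groups are known to share several pathologies of finitely generated ones. They can fail to be residually finite \cite{bau73}, can have an infinitely generated center \cite{abels}, and can have an unsolvable word problem \cite{kha}. We add infinite chief factors and maximal subgroups of infinite index to this list.

\begin{thm}\label{thm:main2}
a) There is a finitely presented, residually finite, solvable group of Fitting length $3$ and derived length at most $4$ which has $2^{\aleph_0}$ pairwise non-conjugate maximal subgroups of infinite index.

b) There is a finitely presented solvable group which acts faithfully and primitively on an infinite set, with finitely presented point stabilizers. It has an infinite minimal normal subgroup.
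\end{thm}

By Hall's theorem, the Fitting length in part a) is the least possible. The main difficulty is to force a large normal subgroup to be abelian with finitely many relations. We do this with the four reflections of the dihedral group of order $8$, see Proposition \ref{prop:G}. Substitution subshifts then supply infinite simple modules. For part b) we add the substitution as the stable letter of an ascending HNN extension, as Grigorchuk did in \cite{gri}.

\medskip

Hall \cite{hall61} also proved that the Frattini subgroup $\Phi(G)$ of a finitely generated metanilpotent group $G$ is nilpotent, and he gave a finitely generated solvable group for which this fails. Here too, a finite presentation does not help.

\begin{thm}\label{thm:main3}
There is a finitely presented solvable group whose Frattini subgroup contains the symmetric group $\mathrm{Sym}(3)$, and so is not locally nilpotent.
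\end{thm}

We write $[a,b]=aba^{-1}b^{-1}$. We denote by $C(X,\Lambda)$ the locally constant functions $X\to\Lambda$, and by $1_U$ the indicator function of $U$. If $M$ is an $\F_2$-vector space, then $\widehat M=\Hom(M,\F_2)$ is its compact group of characters. The functions $\chi\mapsto(-1)^{\chi(m)}$, $m\in M$, form a basis of $C(\widehat M,\F_3)$, and this identifies $C(\widehat M,\F_3)$ with the group algebra $\F_3[M]$. Groups act on characters and on functions by $(g\phi)(\cdot)=\phi(g^{-1}\cdot)$.

We use the following standard fact. If $V$ is an abelian normal subgroup of $G$ and $L$ is a maximal subgroup not containing $V$, then $L\cap V$ is a maximal submodule of $V$ and $[G:L]=[V:L\cap V]$. Conversely, if $G=V\rtimes H$ and $J$ is a maximal submodule of $V$, then $JH$ is maximal in $G$.

\section{Some finitely presented nilpotent-by-abelian groups}

Let $p_1=x+1,p_2,\dots,p_d$ be distinct irreducible polynomials in $\F_2[x]$, where $d\geq2$. Put $\pi=p_1\cdots p_d$, $\delta=\deg\pi$, and
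\[
R=\F_2[x,\pi^{-1}],\qquad Q=R^\times=\langle p_1,\dots,p_d\rangle\cong\Z^d .
\]
The set $Q$ spans $R$ over $\F_2$. Let $R^{(2)}$ and $Q^{(2)}$ be the sets of squares in $R$ and $Q$. Every element of $R$ is uniquely of the form $a^2+xb^2$ with $a,b\in R$.

Let $R_n$ be the space of polynomials of degree at most $n$. A \emph{window of size $n$} is a subspace $qR_n$ with $q\in Q$. Every finite subset of $R$ lies in a window. The next lemma is an elementary form of the tameness arguments of Bieri--Strebel \cite{bs} and Abels--Holz \cite{ah}.

\begin{lem}\label{lem:window}
A window of size $n\geq\delta$ has a basis any $d$ elements of which lie in a common window of size less than $n$.
\end{lem}

\begin{proof}
It is enough to treat $R_n$. By the Chinese remainder theorem, the polynomials $x^j\pi$ $(0\leq j\leq n-\delta)$ and $x^j\pi/p_i$ $(1\le i\le d,\ 0\leq j<\deg p_i)$ form a basis. Each of them lies in all but at most one of the $d+1$ windows $R_{n-1}$ and $p_iR_{n-\deg p_i}$.
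\end{proof}

\begin{cor}\label{cor:span}
a) $R\otimes_{\F_2}R$ is finitely generated as a $Q$-module under the diagonal action.

b) For $\chi\in\widehat R$, the space $\ker\chi$ is spanned by its intersections with the windows of size $\delta$.
\end{cor}

\begin{proof}
If $(b_i)$ is a basis of a window $W$, then $W\otimes W$ is spanned by the $b_i\otimes b_j$, and $W\cap\ker\chi$ is spanned by those $b_i$ and $b_i+b_j$ which it contains. Induction on the size, using Lemma \ref{lem:window}, gives b) and shows that $R_\delta\otimes R_\delta$ generates $R\otimes R$.
\end{proof}

\begin{prop}\label{prop:nilp}
Let $r\geq1$ and $1\leq c<d$. Let $N$ be the largest quotient of nilpotency class at most $c$ of the free product of $r$ copies of the additive group $R$. Then $N\rtimes Q$ is finitely presented.
\end{prop}

\begin{proof}
We first recall Baumslag's argument \cite{bau72} that $R\rtimes Q$ is finitely presented. Write $p_2=1+\dots+y^e$ as a polynomial in $y=p_1$. Consider the group with generators $a,y,s$ and relations
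\[
a^2=1,\quad [y,s]=1,\quad sas^{-1}=a_0\cdots a_e,\quad [a_0,a_j]=1\ \ (1\leq j\leq e),
\]
where $a_j=y^jay^{-j}$ and the product runs over the exponents occurring in $p_2$. Suppose that $[a_0,a_j]=1$ for $1\le j\leq n$, where $n\geq e$. Conjugating $[a_0,a_{n+1-e}]=1$ by $s$ gives $[a_0\cdots a_e,\,a_{n+1-e}\cdots a_{n+1}]=1$. All pairs of factors other than $a_0,a_{n+1}$ are known to commute, so $[a_0,a_{n+1}]=1$. Thus all $a_j$ commute, and the group is the ascending HNN extension $\F_2[x,(p_1p_2)^{-1}]\rtimes\langle p_1,p_2\rangle$ of the lamplighter group. Each further $p_i$ is added by another ascending HNN extension.

Now $(R*\dots*R)\rtimes Q$ is an amalgam of $r$ copies of $R\rtimes Q$ over $Q$, so it is finitely presented. Impose the finitely many relations which say that the $r$ copies of $R_\delta$ generate a group of class at most $c$. We claim that the copies of any window $W$ then generate a group of class at most $c$. For size at most $\delta$ this follows by conjugation. For larger size, the group is generated by the copies of the basis from Lemma \ref{lem:window}. As $c+1\leq d$, every commutator of weight $c+1$ in these generators is trivial by induction. This proves the claim, so the resulting group is $N\rtimes Q$.
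\end{proof}

\section{The case of groups with free subgroups}\label{sec:free}

In this section we prove Theorem \ref{thm:main}. We take $d=2$, $p_1=x+1$ and $p_2=x$, so $\delta=2$. Let $\bar R=\bigcup_nR^{1/2^n}$ be the perfect closure of $R$. It is spanned by $\bar Q=\bigcup_nQ^{1/2^n}$. Let $t$ be the automorphism $f\mapsto f^2$ of $\bar R$. The finitely generated metabelian group $P=\bar Q\rtimes\langle t\rangle$ acts on the additive group $\bar R$. For every $r$, the group $\bar R^r\rtimes P$ is an ascending HNN extension of $R^r\rtimes Q$, so it is finitely presented by Proposition \ref{prop:nilp}.

\begin{prop}\label{prop:Z}
There is a clopen set $\Omega\subseteq\widehat{\bar R}$ such that $Z=\bigcap_{g\in P}g\Omega$ has the following properties.

a) $Z$ contains $0$ and a character $\theta$ with $\theta(1)=1$.

b) The closure of every $P$-orbit in $Z$ contains $0$.
\end{prop}

\begin{proof}
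Give $Q\cong\Z^2$ the word metric for $p_1,p_2$, with closed balls $B(q,\ell)$. The cosets of $Q^{(2)}$ are represented by $1$, $x$, $1+x$ and $x^2+x$. In the basis $1,x$ of $R$ over $R^{(2)}$, these elements have coordinates $(1,0)$, $(0,1)$, $(1,1)$ and $(x^2,1)$. The determinant of any two of them is a unit, so any two distinct cosets together span $R$. Hence there is $\ell$ such that, for any distinct cosets $\kappa,\kappa'$, every $q\in Q$ is a sum of elements of $(\kappa\cup\kappa')\cap B(q,\ell)$. Let $\Omega$ be the set of characters that vanish on $\kappa\cap B(1,\ell+2)$ for some coset $\kappa$.

a) Clearly $0\in Z$. For $f\in R$, let $\theta(f)$ be the constant term of the expansion of $f$ in $\F_2((x))$. Since $\theta(f^2)=\theta(f)$, this extends to a $t$-invariant character of $\bar R$. Define $C_0(a^2+xb^2)=a$. Then $\theta\circ C_0=\theta$ on $R$, and $C_0(f^2h)=fC_0(h)$. The four coset representatives are sent to $1,0,1,x$, so $C_0(Q)\subseteq Q\cup\{0\}$.

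Every $P$-translate of $\theta$ has the form $f\mapsto\theta(q^{1/2^n}f)$ with $q\in Q$ and $n\geq 0$. For $f\in R$ we have
\[
\theta(q^{1/2^n}f)=\theta(qf^{2^n})=\theta(C_0^n(q)f).
\]
Since $\theta$ vanishes on $xQ^{(2)}$, every translate of $\theta$ vanishes on a whole coset of $Q^{(2)}$. Thus $\theta\in Z$.

b) Let $\chi\in Z$ and $E=\{q\in Q:\chi(q)=1\}$. We claim that any two points of $E$ are joined by a chain in $E$ with steps of length at most $2$. Otherwise $E$ is the union of two non-empty parts at distance greater than $2$. A function $Q\to\F_2$ extends linearly to $R$ if and only if it has sum zero on every triple $\{q,qp_1,qp_2\}$. Hence the indicator function of one part extends to some $\chi'\in\widehat R$. A window of size $2$ is spanned by a triple $q,qp_1,qp_1^2$, so on such a window $\chi'$ equals $\chi$ or $0$. By Corollary \ref{cor:span}, $\chi'$ vanishes on $R\cap\ker\chi$. Then $\chi'$ is $0$ or $\chi|_R$, a contradiction.

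For each $q\in E$, choose a coset $\kappa(q)$ such that $\chi$ vanishes on $\kappa(q)\cap B(q,\ell+2)$. This is possible because $q^{-1}\chi\in\Omega$. If $q,q'\in E$ are at distance at most $2$, then $\kappa(q)=\kappa(q')$, since otherwise the choice of $\ell$ gives $\chi(q)=0$. So $\kappa(q)$ does not depend on $q\in E$. As $q\notin\kappa(q)$, some coset $q_0Q^{(2)}$ misses $E$. Thus $\chi$ vanishes on $q_0R^{(2)}=q_0t(R)$. The translate $t^{-n}(q_0t)^{-1}\chi$ vanishes on $R^{1/2^n}$, so these translates converge to $0$.
\end{proof}

Applying b) twice, we see that the closure of every orbit of the diagonal action on $Z\times Z$ contains $(0,0)$.

\medskip

Let $X=Z^4$, with the coordinatewise action of $\PP=P_1\times\dots\times P_4$, where $P_i\cong P$. For $\chi=(\chi_1,\dots,\chi_4)\in X$, put $I(\chi)=\{i:\chi_i\neq0\}$. Let $F$ be the free product of four groups $\langle y_i\rangle$ of order $2$, and let $F_I=\langle y_i:i\in I\rangle$. Consider the ring
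\[
\A=\{\alpha\in C(X,\F_3[F]) : \alpha(\chi)\in\F_3[F_{I(\chi)}]\text{ for all }\chi\in X\}.
\]
For $f\in\bar R$ it contains the units
\[
e_i(f):\chi\mapsto(-1)^{\chi_i(f)},\qquad y_i(f):\chi\mapsto y_i^{\chi_i(f)} .
\]
Let $A_i$ be a copy of $\bar R\oplus\bar R$, on which $\PP$ acts through $P_i$. We write its elements as $e_i(f)y_i(f')$. Put $\G=A_1*A_2*A_3*A_4$. We obtain a $\PP$-equivariant ring homomorphism $\F_3[\G]\to\A$.

\begin{lem}\label{lem:ring}
This homomorphism is onto, and its kernel is generated as an ideal by finitely many $\PP$-orbits.
\end{lem}

\begin{proof}
Let $\A'$ be the quotient of $\F_3[\G]$ by the $\PP$-translates of the following relations, all of which hold in $\A$.

First, $e_i(1)$ commutes with $e_j(1)$ and $y_j(1)$ for $j\neq i$. Since $P_i$ and $P_j$ act independently and $\bar Q$ spans $\bar R$, all $e_i(f)$ become central. So $\A'$ is an algebra over $\F_3[\bar R^4]=C((\widehat{\bar R})^4,\F_3)$.

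Second, the indicator function of the complement of $\Omega^4$ is zero. By compactness its translates generate the ideal of functions vanishing on $X$. So $\A'$ is an algebra over $C(X,\F_3)$.

Third, $(1+e_i(f))(y_i(f)-1)=0$ for all $i$ and all $f\in R_2$.

The localization of a $C(X,\F_3)$-module at the maximal ideal $\mathfrak m_\chi$ of a point $\chi$ is its quotient by $\mathfrak m_\chi$. In $\A'/\mathfrak m_\chi\A'$ we have $e_i(f)=(-1)^{\chi_i(f)}$. Hence $y_i(f)=1$ whenever $\chi_i(f)=0$ and $f$ lies in a $P$-translate of $R_2$. Such $f$ span $\ker\chi_i$, by Corollary \ref{cor:span} applied to the characters $(t^n\chi_i)|_R$. So $\A'/\mathfrak m_\chi\A'$ is a quotient of $\F_3[F_{I(\chi)}]$, and the natural map to $\A/\mathfrak m_\chi\A=\F_3[F_{I(\chi)}]$ is inverse to this quotient map. Thus $\A'\to\A$ is an isomorphism at every maximal ideal, and so it is an isomorphism.
\end{proof}

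Recall that the Steinberg group $\St_4(A)$ of a unital ring $A$ has generators $x_{ab}(\alpha)$, where $1\leq a\neq b\leq4$ and $\alpha\in A$. The relations say that $x_{ab}$ is additive, that $[x_{ab}(\alpha),x_{bc}(\beta)]=x_{ac}(\alpha\beta)$ for $a\neq c$, and that $[x_{ab}(\alpha),x_{ce}(\beta)]=1$ for $b\neq c$, $a\neq e$. This group is perfect and is normally generated by $x_{12}(1)$. It is generated by the $x_{ab}(\alpha)$ with $\alpha$ running over $1$ and a set of ring generators. The functor $\St_4$ commutes with finite products and direct limits, and $\St_4(\F_3)=\mathrm{SL}_4(\F_3)$; see \cite{mil,ste}.

The group $\G^4$ acts on $\Sigma=\St_4(\A)$, with $(g_1,\dots,g_4)$ sending $x_{ab}(\alpha)$ to $x_{ab}(g_a\alpha g_b^{-1})$. Let $d_a:\G\to\G^4$ be the inclusion of the $a$-th factor. The next proposition is an equivariant version of a familiar argument; compare \cite{km}.

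\begin{prop}\label{prop:plus}
The group $\Delta^+=\Sigma\rtimes(\G^4\rtimes\PP)$ is finitely presented.
\end{prop}

\begin{proof}
The group $\G^4\rtimes\PP$ is the quotient of the free product of the finitely presented groups $A_i^4\rtimes P_i$ by the following relations for $i\neq j$: the group $P_i$ commutes with $A_j^4\rtimes P_j$, and $d_a(A_i)$ commutes with $d_b(A_j)$ for $a\neq b$. The first kind reduces to finitely many relations by finite generation. The second kind then reduces to finitely many by conjugation with $P_i\times P_j$. So $\G^4\rtimes\PP$ is finitely presented.

Adjoin the finite group $\St_4(\F_3)$. Require that $x_{ab}(1)$ commute with $\PP$, with $d_c(g)$ for $c\neq a,b$, and with $d_a(g)d_b(g)$, for all $g\in\G$. Finitely many relations suffice, since $\G$ is generated by the $\PP$-orbits of the eight elements $e_i(1),y_i(1)$. Put $x_{ab}(g)=d_a(g)x_{ab}(1)d_a(g)^{-1}$. Then $(g_1,\dots,g_4)$ conjugates $x_{ab}(g)$ to $x_{ab}(g_agg_b^{-1})$, and $p\in\PP$ conjugates it to $x_{ab}(p(g))$.

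If $\{a,b\}\neq\{c,e\}$, then $g_ag_b^{-1}$ and $g_cg_e^{-1}$ can be prescribed independently. So the Steinberg relation between $x_{ab}(g)$ and $x_{ce}(h)$ is a conjugate of one in $\St_4(\F_3)$. It follows that $x_{ab}(g)$ also commutes with $x_{ab}(h)=[x_{ac}(h),x_{cb}(1)]$. We can therefore extend $x_{ab}$ additively to $\F_3[\G]$, and the Steinberg relations extend by bilinearity. Thus the group presented so far is $\St_4(\F_3[\G])\rtimes(\G^4\rtimes\PP)$. Killing $x_{ab}(\rho)$ for all $a\neq b$ and for one $\rho$ in each of the orbits from Lemma \ref{lem:ring} gives $\Delta^+$.
\end{proof}

Put $\Lambda_I=\St_4(\F_3[F_I])$. These groups are finitely generated and perfect. They are subgroups of $\St_4(\F_3[F])$, because $F_I$ is a retract of $F$. A clopen partition of $Z$ gives a product partition of $X$, and the elements of $\A$ that are constant on its cells form a finite product of rings $\F_3[F_I]$. Passing to the direct limit, we get
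\[
\Sigma=\{\phi\in C(X,\St_4(\F_3[F])):\phi(\chi)\in\Lambda_{I(\chi)}\text{ for all }\chi\in X\}.
\]

For a group $L$ of functions, write $L(\chi)=\{\phi(\chi):\phi\in L\}$. The following statement of Stone--Weierstrass type extends Ribet's lemma on finite products \cite{rib}.

\begin{lem}\label{lem:SW}
Let $Y$ be a compact totally disconnected Hausdorff space, and let $L\leq G\leq C(Y,\Lambda)$. Suppose that every $G(\chi)$ is finitely generated and perfect, that $L(\chi)=G(\chi)$, and that $L$ maps onto $G(\chi)\times G(\chi')$ whenever $\chi\neq\chi'$. Then $L=G$.
\end{lem}

\begin{proof}
For $O\subseteq Y$, let $L_O$ be the normal subgroup of $L$ consisting of the functions that are trivial on $O$. Then $[L_O,L_{O'}]\leq L_{O\cup O'}$. Let $U$ be clopen and non-empty, and put $N=L_{Y\setminus U}$.

Fix $\chi\in U$. Since $G(\chi)$ is finitely generated, every $\chi'\notin U$ has a neighborhood $O$ with $L_O(\chi)=G(\chi)$. Cover $Y\setminus U$ by finitely many such sets and take iterated commutators. As $G(\chi)$ is perfect, we get $N(\chi)=G(\chi)$.

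Now let $L'\leq L$ be finitely generated. By the previous paragraph, every point of $U$ has a neighborhood $O$ with $L'\leq NL_O$. If $r$ such sets cover $U$, then the term $\gamma_r(L')$ of the lower central series lies in $NL_U$. Hence, for $g\in\gamma_r(L')$, the function equal to $g$ on $U$ and to $1$ elsewhere belongs to $L$.

Finally, let $\phi\in G$ and $\chi\in Y$. Choose a finitely generated $L'\leq L$ with $L'(\chi)=G(\chi)$, and a neighborhood $O_\chi$ of $\chi$ on which $\phi$ and all elements of $L'$ are constant. Every $\gamma_r(L')$ contains an element that agrees with $\phi$ on $O_\chi$. So for every clopen $U\subseteq O_\chi$, the function equal to $\phi$ on $U$ and to $1$ elsewhere belongs to $L$. Refining the cover $(O_\chi)$ to a finite clopen partition shows that $\phi\in L$.
\end{proof}

Let $T=d_1(A_1)\times\dots\times d_4(A_4)$, an abelian subgroup of $\G^4$, and put
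\[
\Delta^-=\Sigma\rtimes(T\rtimes\PP)\leq\Delta^+,\qquad \Sigma_0=\{\phi\in\Sigma:\phi(0)=1\}.
\]

\begin{prop}\label{prop:minus}
We have $\Sigma_0\leq\Phi(\Delta^-)$, and every maximal subgroup of $\Delta^-$ has finite index.
\end{prop}

\begin{proof}
The subgroup $\Sigma_0$ is normal. For the first claim, we must show that a subgroup $L$ with $L\Sigma_0=\Delta^-$ equals $\Delta^-$. Put $L_0=L\cap\Sigma$, so that $L_0\Sigma_0=\Sigma$. Let $X_1=\{\chi:|I(\chi)|\leq1\}$ be the union of the four axes, and let $\Sigma_1$ consist of the elements of $\Sigma$ that are trivial on $X_1$.

\medskip
\noindent{\bf Step 1. $L\Sigma_1=\Delta^-$.}

Let $S=\mathrm{SL}_4(\F_3)$. The substitutions $y_i\mapsto\pm1$ identify $\Lambda_{\{i\}}$ with $S\times S$, and $\Lambda_\emptyset$ with the diagonal. So $\Sigma/\Sigma_1$ is a subgroup of $C(Y,S)$, where $Y$ is the union of eight copies of $Z$ glued at $0$. Each $w\in Y$ gives a ring homomorphism $\A\to\F_3$, and any two points of $Y$ are distinguished by some $e_i(f)$ or $y_i(f)$.

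The set of $w$ with $L_0(w)=S$ is open and contains $0$. It is $\PP$-invariant, because for each $g\in\PP$ some element of $\Sigma g$ lies in $L$ and so normalizes $L_0$. By Proposition \ref{prop:Z}, this set is all of $Y$.

Let $w\neq w'$, and let $\bar S$ be the simple group $\mathrm{PSL}_4(\F_3)$. By Goursat's lemma, the image of $L_0$ in $\bar S\times\bar S$ is either everything or the graph of an automorphism $\beta$. Choose $i$ and $a\in A_i$ such that $a$ has different values at $w$ and $w'$. Some element of $\Sigma d_i(a)$ normalizes $L_0$. It acts on one factor $\bar S$ by an inner automorphism. On the other factor it acts as conjugation by a matrix of determinant $-1$, which is not inner since scalar matrices in $\mathrm{GL}_4(\F_3)$ have determinant $1$. If the image were a graph, $\beta$ would conjugate one of these automorphisms to the other, which is impossible. So $L_0$ maps onto $\bar S\times\bar S$, and hence onto its perfect central extension $S\times S$. Lemma \ref{lem:SW} gives $L_0\Sigma_1=\Sigma$, and Step 1 follows.

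\medskip
\noindent{\bf Step 2. $L_0(\chi)=\Lambda_{I(\chi)}$ for all $\chi\in X$.}

Take finite generating sets of the groups $P_i$, together with the elements $x_{ab}(1)$ and $x_{ab}(y_i(1))$. By Step 1, each of these elements can be multiplied by an element of $\Sigma_1$ so as to lie in $L$. The finitely many correcting factors are locally constant. So there is a neighborhood $O$ of $0$ in $Z$ such that they are all trivial at every point with at most one coordinate outside $O$.

The assertion of Step 2 is $\PP$-invariant, as in Step 1, and every orbit meets $O^4$. So assume that $\chi\in O^4$. Then $x_{ab}(1)\in L_0(\chi)$. Let $i\in I(\chi)$. The correcting factors are trivial on the entire orbit $P_i\chi$. Multiplying corrected generators and their inverses, we find for each $g\in P_i$ an element $sg\in L$, where $s\in\Sigma$ is trivial on $P_i\chi$. Conjugation by $sg$ shows that $L_0(g\chi)=L_0(\chi)$. Since $\chi_i\neq0$, we can choose $g$ with $(g\chi_i)(1)=1$. Hence $x_{ab}(y_i)\in L_0(\chi)$. The elements found generate $\Lambda_{I(\chi)}$.

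\medskip
\noindent{\bf Step 3. $L=\Delta^-$.}

Let $\chi\neq\chi'$, say $\chi_1\neq\chi_1'$. We show that $L_0$ maps onto $\Lambda_{I(\chi)}\times\Lambda_{I(\chi')}$. This assertion is again invariant under $\PP$. By Step 1, some $\phi\in L_0$ has the value $x_{12}(1)$ at $(\chi_1,0,0,0)$ and the value $1$ at $(\chi_1',0,0,0)$. Using $P_2\times P_3\times P_4$, we can move the pairs $(\chi_j,\chi_j')$, $j\geq2$, as close to $(0,0)$ as we wish. So we may assume that $\phi(\chi)=x_{12}(1)$ and $\phi(\chi')=1$. By Step 2, the image of $L_0$ projects onto both factors. Since $x_{12}(1)$ normally generates the first factor, the image is the whole product. Lemma \ref{lem:SW} gives $L_0=\Sigma$, so $L=\Delta^-$.

\medskip

It remains to consider maximal subgroups of $\Delta^-/\Sigma_0=S\times(T\rtimes\PP)$. Those which do not contain the finite normal subgroup $S$ have finite index. Those which contain $S\times T$ have finite index by Hall's theorem \cite{hall59}, as $\PP$ is finitely generated and metabelian. The index of any other maximal subgroup is the order of a simple quotient of the $\PP$-module $T\cong\bar R^8$, hence of a simple quotient of the $P$-module $\bar R$. Submodules of $\bar R$ are ideals, and maximal ideals are invariant under $t^{\pm1}$. So such a quotient is a residue field of $\bar R$. It is a purely inseparable extension of a residue field of $R$, and is therefore finite.
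\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Elementary and diagonal matrices give a homomorphism $\mu:\Delta^+\to\mathrm{GL}_4(\A)\rtimes\PP$. Let $g$ be $e_i(1)$ or $y_i(1)$, and let $a\neq i$. By Whitehead's lemma, $\mu(d_a(g)d_i(g)^{-1})$ is a product of elementary matrices, so it equals $\mu(h_{a,g})$ for some $h_{a,g}\in\Sigma$. Let $\Delta$ be the quotient of $\Delta^+$ by the finitely many relations
\[
d_a(g)=h_{a,g}\,d_i(g).
\]
By Proposition \ref{prop:plus}, $\Delta$ is finitely presented, and $\mu$ factors through it. The new relations show that $\Delta^-$ maps onto $\Delta$. By Proposition \ref{prop:minus}, every quotient of $\Delta$ lies in $\mathcal{MF}$ and contains the image of $\Sigma_0$ in its Frattini subgroup.

Let $B_0$ be a countable group. By \cite{hnn}, it embeds in a group with two generators $g_1,g_2$, which can be taken finitely presented if $B_0$ is. Amalgamate this group over each $\langle g_j\rangle$ with the dihedral group $\langle g_j\rangle\rtimes\Z/2\Z$. This embeds $B_0$ in a group
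\[
B=\langle y_1,\dots,y_4\mid y_1^2,\dots,y_4^2,\ w_1,w_2,\dots\rangle,
\]
with finitely many relators $w_j$ if $B_0$ is finitely presented.

The clopen set $U=\{\chi\in X:\chi_i(1)=1\text{ for all }i\}$ contains $(\theta,\theta,\theta,\theta)$ and does not contain $0$. Let $b_i\in\A$ equal $y_i$ on $U$ and $1$ elsewhere. Since $b_i=b_i^{-1}$, there is $u_i\in\Sigma$ with $\mu(u_i)=\mathrm{diag}(b_i,b_i,1,1)$. We have $u_i\in\Sigma_0$, because $\St_4(\F_3)=\mathrm{SL}_4(\F_3)$.

Let $\Delta_B$ be the quotient of $\Delta$ by the relations $u_i^2=1$ and $w_j(u_1,\dots,u_4)=1$. Then $y_i\mapsto u_i$ defines a homomorphism $B\to\Phi(\Delta_B)$. The map $\mu$ induces a homomorphism $\Delta_B\to C(X,\mathrm{GL}_4(\F_3[B]))\rtimes\PP$, under which $b\in B$ becomes a function with the value $\mathrm{diag}(b,b,1,1)$ on $U$. Hence $B$ embeds in $\Phi(\Delta_B)$. The group $\Delta_B$ is finitely presented when there are finitely many $w_j$.
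\end{proof}

\section{The case of solvable groups}\label{sec:solv}

The notation introduced in Section \ref{sec:free} is no longer in force. From now on $d=3$, and
\[
p_1=x+1,\qquad p_2=x^2+x+1,\qquad p_3=x^3+x+1 .
\]
Elements of $R$ can be evaluated at $x=0$, and $q(0)=1$ for all $q\in Q$. Let $M=R\oplus R$ and $X=\widehat M$, and put $e_m(\chi)=(-1)^{\chi(m)}$. A \emph{subshift} is a closed $Q$-invariant subset of $X$, possibly empty.

In $\F_3^2$, take the vectors $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$ and $v_4=(1,-1)$. Pair the indices by $1'=2$, $2'=1$, $3'=4$, $4'=3$. Let $\rho_i$ be the reflection that negates $v_i$ and fixes $v_{i'}$. These reflections generate a dihedral group $D_8$ of order $8$, and
\[
\rho_1\rho_2=\rho_3\rho_4=[\rho_1,\rho_3]=-1 .
\]
Let $E\leq C(X,D_8)$ be generated by the functions $r_i(m):\chi\mapsto\rho_i^{\chi(m)}$, $m\in M$. It acts pointwise on $V=C(X,\F_3^2)$. The element $z(m)=r_i(m)r_{i'}(m)$ does not depend on $i$, and it acts as multiplication by $e_m$. Put
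\[
H=E\rtimes Q,\qquad G=V\rtimes H .
\]

\begin{prop}\label{prop:G}
The groups $H$ and $G$ are finitely presented, and $H$ satisfies the maximal condition on normal subgroups.
\end{prop}

\begin{proof}
The group $H$ is a quotient of the group $N\rtimes Q$ of Proposition \ref{prop:nilp} with $r=8$ and $c=2$. We have $N/N'\cong R^8$, and $N'$ is a quotient of a finite sum of copies of $R\otimes R$. By Corollary \ref{cor:span}, both are Noetherian $Q$-modules. So $N\rtimes Q$ satisfies the maximal condition on normal subgroups, and the claims about $H$ follow.

Let $\widetilde G$ be the quotient of $H*\F_3^2$ by the following finitely many relations: $Q$ commutes with $\F_3^2$, and $r_{i'}(m)$ commutes with $v_i$ for all $i$ and for $m=(1,0),(0,1)$. Since $Q$ spans $R$, the latter relation then holds for all $m\in M$. Sending vectors to constant functions gives an epimorphism $\widetilde G\to G$. We show that it is injective, writing $\widetilde G$ multiplicatively.

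Put
\[
v_i(m)=z(m)v_iz(m)^{-1}=r_i(m)v_ir_i(m)^{-1},\qquad V_i=\langle v_i(m):m\in M\rangle .
\]
Then $r_i(n)$ conjugates $v_i(m)$ to $v_i(m+n)$, and $r_{i'}(n)$ centralizes $V_i$. Conjugating $[v_i,v_{i'}]=1$ by $r_i(m)r_{i'}(n)$ shows that $V_i$ commutes with $V_{i'}$. Both $V_1V_2$ and $V_3V_4$ are generated by the subgroups $z(m)\F_3^2z(m)^{-1}$. So they coincide, and this subgroup $\widetilde V$ is normal in $\widetilde G$.

We have $v_3(m)=v_1(m)v_2(m)$ and $v_4(n)=v_1(n)v_2(n)^{-1}$. Hence
\begin{equation}\label{eq:comm}
1=[v_3(m),v_4(n)]=[v_1(m),v_1(n)]\,[v_2(m),v_2(n)^{-1}] .
\end{equation}
So $c=[v_1(m),v_1(n)]$ lies in $V_2$. It therefore commutes with $V_1$, which gives $c^3=[v_1(m)^3,v_1(n)]=1$. It also commutes with $r_1(m+n)$, which interchanges $v_1(m)$ and $v_1(n)$. This gives $c=c^{-1}$, and so $c=1$.

Thus $V_1$ is abelian, and by \eqref{eq:comm} so is $V_2$. Consequently $\widetilde V$ is an $\F_3$-vector space spanned by the $v_1(m)$ and $v_2(m)$. These map to the basis $e_mv_1,e_mv_2$ of $V$. Hence $\widetilde G=\widetilde VH$ maps isomorphically onto $G$.
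\end{proof}

For a subshift $Y$, let $I(Y)\leq V$ be the submodule of functions vanishing on $Y$. Put $V_Y=V/I(Y)=C(Y,\F_3^2)$.

\begin{lem}\label{lem:sub}
If $J\leq V$ is an $H$-submodule with $J(0)=\F_3^2$, then $J=I(Y)$ for a unique subshift $Y$.
\end{lem}

\begin{proof}
The submodule $J$ is invariant under multiplication by the $e_m$, hence by all of $C(X,\F_3)$. Using clopen partitions, we see that $J$ consists of all $\phi$ with $\phi(\chi)\in J(\chi)$ for every $\chi$. For $\chi\neq0$, the subspace $J(\chi)$ is invariant under the irreducible group $D_8$, so it is $0$ or $\F_3^2$. Take $Y=\{\chi:J(\chi)=0\}$.
\end{proof}

We now construct subshifts without finite orbits. The use of the Frobenius and Cartier operators to produce invariant subsets of algebraic shifts is well known \cite{ks,ein,ry}, but we prove everything that we need.

For $a\in M$, let $a^2$ be the coordinatewise square. Define $C(a^2+xb^2)=b$, both on $R$ and on $M$. This map is additive, and $C(f^2m)=fC(m)$ for $f\in R$. The character $\eta(f_1,f_2)=f_1(0)$ is fixed by $Q$. For $\epsilon\in\{0,1\}$, define continuous maps $S_\epsilon,D:X\to X$ by
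\[
S_\epsilon\chi=\chi\circ C+\epsilon\eta,\qquad (D\chi)(m)=\chi(xm^2).
\]
Thus $(S_\epsilon\chi)(a^2+xb^2)=\epsilon\eta(a)+\chi(b)$, and
\[
DS_\epsilon=\mathrm{id},\qquad S_\epsilon(q\chi)=q^2S_\epsilon\chi,\qquad D(q^2\chi)=qD\chi .
\]
If $Y$ is a subshift, then $\cS_\epsilon(Y)=QS_\epsilon(Y)$ is a union of eight translates of $S_\epsilon(Y)$, so it is again a subshift.

Call $\chi$ \emph{periodic} if it vanishes on $fM$ for some non-zero $f\in R$. This is equivalent to having a finite orbit, since $M/fM$ is finite and a character fixed by $q$ vanishes on $(q-1)M$. For periodic $\chi$, let $\nu(\chi)$ be the least possible order of vanishing of such an $f$ at $x=0$. For other $\chi$, put $\nu(\chi)=\infty$. The function $\nu$ is $Q$-invariant.

\begin{lem}\label{lem:rec}
a) $S_\epsilon\chi$ is periodic if and only if $\chi$ is, and $\nu(S_\epsilon\chi)\geq\nu(\chi)+\epsilon$.

b) If $S_\epsilon\chi=qS_{\epsilon'}\chi'$ is not periodic, then $\epsilon=\epsilon'$, and there is $s\in Q$ with $q=s^2$ and $\chi=s\chi'$.
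\end{lem}

\begin{proof}
Put $\psi=S_\epsilon\chi$.

a) If $\chi$ vanishes on $fM$, then $\psi$ vanishes on $x^2f^2M$. Conversely, suppose that $\psi$ vanishes on $x^kuM$, where $u(0)=1$. If $k=0$, then $\epsilon=\psi(u^2,0)=0$ and $\chi(um)=\psi(xu^2m^2)=0$, so $\nu(\chi)=0$. If $k\geq1$, then $\chi(x^{k-1}um)=\psi(x^{2k-1}u^2m^2)=0$, so $\nu(\chi)\leq k-1$.

b) The character $\psi$ vanishes on $x^2a^2$ and on $qx^2a^2$ for every $a\in M$. Write $q=s^2+xw^2$. Then $\psi$ vanishes on
\[
x^2w^2(a^2+xb^2)=x^2(wa+sb)^2+qx^2b^2
\]
for all $a,b\in M$, that is, on $x^2w^2M$. Hence $w=0$, so $q=s^2$ with $s\in Q$, and $\psi=S_{\epsilon'}(s\chi')$. Evaluating at $(1,0)$ gives $\epsilon=\epsilon'$, and applying $D$ gives $\chi=s\chi'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main2} a)}]
The group $G$ is finitely presented by Proposition \ref{prop:G}. The normal series $1<V<VE<G$ shows that its Fitting length is at most $3$ and its derived length is at most $4$. Every finite subspace of $M$ embeds in $M/x^nM$ for large $n$, so periodic points are dense in $X$. Restricting functions to finite orbits therefore shows that $G$ is residually finitely generated virtually abelian, and hence residually finite.

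For a $0$--$1$ sequence $\omega=(\epsilon_1,\epsilon_2,\dots)$ with infinitely many ones, put
\[
X_\omega=\bigcap_{n\geq1}\cS_{\epsilon_1}\cdots\cS_{\epsilon_n}(X).
\]
This is a decreasing intersection of non-empty subshifts. By Lemma \ref{lem:rec} a), we have $\nu\geq\epsilon_1+\dots+\epsilon_n$ on $X_\omega$ for every $n$. So $X_\omega$ has no periodic points. Applying Lemma \ref{lem:rec} repeatedly shows that $X_\omega\cap X_{\omega'}=\emptyset$ for $\omega\neq\omega'$.

Choose a minimal non-empty subshift $Y_\omega\subseteq X_\omega$. It is infinite and does not contain $0$. By Lemma \ref{lem:sub}, $I(Y_\omega)$ is a maximal submodule of $V$, so $I(Y_\omega)H$ is a maximal subgroup of infinite index. Every conjugate of this subgroup meets $V$ in $I(Y_\omega)$, so different sequences give non-conjugate subgroups. Finally, $G$ is not metanilpotent by Hall's theorem, so its Fitting length is exactly $3$.
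\end{proof}

\section{Finitely presented maximal subgroups of infinite index}

Write $S=S_1$ and $\cS=\cS_1$. Call a subshift $Y$ \emph{self-similar} if $\cS(Y)=Y$. Since $\cS$ commutes with decreasing intersections of subshifts, $Y_*=\bigcap_n\cS^n(X)$ is a non-empty self-similar subshift, and it contains all the others. In particular, self-similar subshifts have no periodic points.

Let $Y$ be self-similar, and let $T$ be a transversal of $Q^{(2)}$ in $Q$. By Lemma \ref{lem:rec} b),
\begin{equation}\label{eq:part}
Y=\bigsqcup_{q\in T}qS(Y).
\end{equation}
Thus $S(Y)$ is clopen in $Y$. For $q\in Q$, $g\in E$ and $\phi\in V_Y$, put
\[
\sigma(q)=q^2,\qquad\sigma(g)=g\circ D,\qquad
\sigma(\phi)=\begin{cases}\phi\circ D&\text{on }S(Y),\\ 0&\text{on }Y\setminus S(Y).\end{cases}
\]
Note that $\sigma(r_i(m))=r_i(xm^2)$. The identities for $S$ and $D$ show that $\sigma$ is an injective endomorphism of $V_Y\rtimes H$. Let $\Gamma_Y$ be the corresponding ascending HNN extension, with stable letter $t$ and relations $tgt^{-1}=\sigma(g)$. Then
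\[
\Gamma_Y=W_Y\rtimes K,\qquad\text{where } W_Y=\bigcup_{n\geq0}t^{-n}V_Yt^n\text{ and }K=\langle H,t\rangle .
\]
The group $K$ is an ascending HNN extension of $H$, so it is finitely presented, and it does not depend on $Y$. The group $\Gamma_Y$ is solvable of derived length at most $5$.

\begin{prop}\label{prop:Gamma}
For every self-similar subshift $Y$, the group $\Gamma_Y$ is finitely presented.
\end{prop}

\begin{proof}
Let $B=\pi^{-1}R_{2\delta}\oplus\pi^{-1}R_{2\delta}$, a finite subset of $M$. Let $T_n$ be the set of products $p_1^{k_1}p_2^{k_2}p_3^{k_3}$ with $0\leq k_i<2^n$. We first observe that, for each $m\in M$,
\begin{equation}\label{eq:contract}
C^n(T_nm)\subseteq B\quad\text{for all large }n .
\end{equation}
Indeed, write a coordinate of $m$ as $f/\pi^k$ with $f$ a polynomial. For $q\in T_n$ and $2^n\geq k$, we have $C^n(qf/\pi^k)=\pi^{-1}C^n(q\pi^{2^n-k}f)$. The polynomial $q\pi^{2^n-k}f$ has degree at most $2^{n+1}\delta+\deg f$, and $C$ at least halves degrees. So \eqref{eq:contract} holds as soon as $2^n>\deg f$ as well.

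Choose a clopen set $U\subseteq X$ with $U\cap Y=S(Y)$, such that $\chi(1,0)=1$ and $\chi(0,1)=0$ for all $\chi\in U$. Let $\Omega$ be the set of all $\chi\in X$ satisfying the following conditions:
\begin{enumerate}
\item[(i)] $\chi\in TU$;
\item[(ii)] for each $i$, we have $\chi\in U$ if and only if $p_i^2\chi\in U$;
\item[(iii)] $\chi$ agrees on $B$ with some point of $Y$.
\end{enumerate}
The set $\Omega$ is clopen, contains $Y$, and does not contain $0$.

Let $\widetilde\Gamma$ be the quotient of $G*\langle t\rangle$ by the relations
\[
tht^{-1}=\sigma(h),\qquad tv_it^{-1}=1_Uv_i,\qquad 1_{X\setminus\Omega}v_i=1,
\]
where $h$ runs over a finite generating set of $H$ and $i=1,2$. This group is finitely presented and maps onto $\Gamma_Y$. The kernel $J$ of $G\to\widetilde\Gamma$ is contained in the kernel $I(Y)$ of $G\to\Gamma_Y$, and it contains the functions $1_{X\setminus\Omega}v_i$. By Lemma \ref{lem:sub}, $J=I(Z)$ for a subshift $Z$ with $Y\subseteq Z\subseteq\Omega$.

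Conjugating the second relation by $tz(m)t^{-1}=z(xm^2)$ shows that in $\widetilde\Gamma$
\begin{equation}\label{eq:t}
t\phi t^{-1}=1_U\cdot(\phi\circ D)
\end{equation}
for $\phi=e_mv_i$, and hence for all $\phi\in V$. If $\phi\in I(Z)$, the right side must also lie in $I(Z)$. Therefore $D(Z\cap U)\subseteq Z$.

By (ii), the set $Z\cap U$ is $Q^{(2)}$-invariant. So every $\chi\in Z\cap U$ satisfies $\chi(q^2,0)=1$ and $\chi(0,q^2)=0$ for all $q\in Q$. Since $Q$ spans $R$, this gives $\chi(a^2)=\eta(a)$ for all $a\in M$, which means that $\chi=SD\chi$. Together with (i), we get $Z\subseteq\cS(Z)$. Hence $Z\subseteq QS^n(Z)=T_n^{-1}S^n(Z)$ for every $n$.

Let $\chi\in Z$, and write $\chi=q_n^{-1}S^n\chi_n$ with $q_n\in T_n$ and $\chi_n\in Z$. By (iii), some $\psi_n\in Y$ agrees with $\chi_n$ on $B$. The point $q_n^{-1}S^n\psi_n$ lies in $Y$, and its value at $m$ differs from $\chi(m)$ by $(\chi_n-\psi_n)(C^n(q_nm))$. By \eqref{eq:contract}, this difference is zero for large $n$. So these points converge to $\chi$, and $\chi\in Y$.

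Thus $Z=Y$, and the image of $G$ in $\widetilde\Gamma$ is $V_Y\rtimes H$. By \eqref{eq:t}, the letter $t$ acts on this image as $\sigma$. Hence $\widetilde\Gamma\cong\Gamma_Y$.
\end{proof}

\begin{lem}\label{lem:W}
Let $Y$ be self-similar. The $K$-submodules of $W_Y$ are in order-reversing bijection with the self-similar subshifts $Z\subseteq Y$. The submodule corresponding to $Z$ is the kernel of the epimorphism $W_Y\to W_Z$ induced by restriction.
\end{lem}

\begin{proof}
Intersecting with $V_Y$ gives a bijection between the $K$-submodules of $W_Y$ and the $H$-submodules $J\leq V_Y$ with $\sigma^{-1}(J)=J$. By Lemma \ref{lem:sub}, an $H$-submodule $J$ consists of the functions vanishing on a subshift $Z\subseteq Y$. Then $\sigma^{-1}(J)$ consists of the functions vanishing on $D(Z\cap S(Y))$. So the condition on $J$ reads $Z\cap S(Y)=S(Z)$. By \eqref{eq:part}, this is equivalent to $Z=\cS(Z)$. When it holds, the restriction $V_Y\to V_Z$ commutes with $\sigma$, which gives the last claim.
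\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main2} b)}]
The non-zero $K$-module $W_{Y_*}$ is generated by $v_1$ and $v_2$, so it has a simple quotient. By Lemma \ref{lem:W}, this quotient is $W_Y$ for a non-empty self-similar $Y$. It is infinite because $Y$ is infinite. Hence $K$ is a maximal subgroup of infinite index in the finitely presented solvable group $\Gamma_Y$.

Let $N$ be the core of $K$ in $\Gamma_Y$, and let $H_\infty=\bigcup_nt^{-n}Ht^n$. The subgroup $N\cap H_\infty$ is the normal closure of $N\cap H$ in $K$, and $N/(N\cap H_\infty)$ is cyclic. By the maximal condition in Proposition \ref{prop:G}, $N$ is the normal closure in $K$ of a finite set. So $\Gamma_Y/N=W_Y\rtimes K/N$ and $K/N$ are finitely presented. The action of $\Gamma_Y/N$ on the cosets of $K/N$ is faithful and primitive, and $W_Y$ is an infinite minimal normal subgroup.
\end{proof}

\section{Frattini subgroup of finitely presented solvable groups}

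We prove Theorem \ref{thm:main3} for the group $\Gamma=\Gamma_{Y_*}$, which is finitely presented by Proposition \ref{prop:Gamma}. Let
\[
m=\bigl(0,(x+1)^{-1}\bigr)\in M,\qquad z=z(m)=[r_1(m),r_3(m)] .
\]

\medskip
\noindent{\bf Step 1. $z$ acts non-trivially on $V_{Y_*}$.}

The identity $(x+1)^{-1}=(1+x)(x+1)^{-2}$ gives $C(m)=m$. Also $\eta(m)=0$. So $S$ maps the non-empty closed set $\{\chi:\chi(m)=1\}$ into itself. This set therefore meets every $\cS^n(X)$, and by compactness it meets $Y_*$. Thus $e_m$ is not identically $1$ on $Y_*$.

\medskip
\noindent{\bf Step 2. $z$ acts trivially on every simple quotient of $W_{Y_*}$.}

By Lemma \ref{lem:W}, such a quotient is $W_Z$, where $Z$ is minimal among the non-empty self-similar subshifts. Let $X^0$ be the subshift of characters vanishing on $0\oplus R$. We have $S\chi\in X^0$ if and only if $\chi\in X^0$, so $Z\cap X^0$ is self-similar.

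This intersection is non-empty. Indeed, let $F\subset R$ be finite, and choose $q\in Q$ such that $qF$ consists of polynomials. Then $C^n(qF)=0$ for large $n$. For any $\chi\in Z$, the point $q^{-1}S^n\chi\in Z$ vanishes on $0\oplus F$. By compactness, $Z\cap X^0\neq\emptyset$.

By minimality, $Z\subseteq X^0$. Each $\sigma^n(z)$ has the form $z(m')$ with $m'\in0\oplus R$, so it acts trivially on $V_Z$. Hence $z$ acts trivially on every $t^{-n}V_Zt^n$.

\medskip
\noindent{\bf Step 3. $z\in\Phi(\Gamma)$.}

Let $L$ be a maximal subgroup of $\Gamma$. Then $L\cap W_{Y_*}$ is either $W_{Y_*}$ or a maximal submodule. So $L$ is the preimage of a maximal subgroup $\bar L$ of $\Gamma_Z$, where $W_Z$ is zero or simple. Let $N$ be the normal closure of $z$ in $K$. By Step 2 it centralizes $W_Z$, so it is normal in $\Gamma_Z$.

The group $E_\infty=\bigcup_nt^{-n}Et^n$ is normal in $K$ and nilpotent of class $2$, and $N\leq E_\infty'$. Suppose that $N\not\leq\bar L$. Then $\Gamma_Z=\bar LN$, so $E_\infty=(\bar L\cap E_\infty)N$. As $N$ is central in $E_\infty$, we get $E_\infty'=(\bar L\cap E_\infty)'\leq\bar L$, a contradiction. Thus $z\in L$.

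\medskip

Since $\Phi(\Gamma)$ is normal, it also contains $[z,v_1]=(e_m-1)v_1\in V_{Y_*}$. By Step 1 this element has order $3$, and it is inverted by the involution $z$. These two elements generate a copy of $\mathrm{Sym}(3)$ in $\Phi(\Gamma)$, and Theorem \ref{thm:main3} is proved. \qed

\section{Questions}

The constructions above leave several questions unanswered.

\medskip

{\bf Question 1.} Can a finitely presented solvable group of derived length $3$ have a maximal subgroup of infinite index?

Derived length $2$ is excluded by Hall's theorem. The proof of Proposition \ref{prop:G} needs non-commuting reflections, and this costs one step in the derived series.

\medskip

{\bf Question 2.} Is there a finitely presented non-nilpotent group all of whose maximal subgroups are normal?

This subclass of $\mathcal{MF}$ is studied by Myropolska \cite{myr}. The group $\Delta$ does not belong to it, since it maps onto $\mathrm{SL}_4(\F_3)$.

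\medskip

{\bf Question 3.} Is there a finitely presented residually finite group in $\mathcal{MF}$ that contains a non-abelian free subgroup?

\medskip

{\bf Question 4.} Can a finitely presented solvable group have a finitely generated subgroup of infinite index with only finitely many double cosets?

By Cornulier's criterion \cite{cor}, such a pair would give finitely presented solvable permutational wreath products over an infinite set. The existence of a maximal subgroup of infinite index is a necessary condition, and Theorem \ref{thm:main2} shows that it can be met.

\begin{thebibliography}{99}

\bibitem{abels} H. Abels, An example of a finitely presented solvable group, in \emph{Homological Group Theory}, London Math. Soc. Lecture Note Ser. 36, 1979, 205--211.

\bibitem{ah} H. Abels and S. Holz, Higher generation by subgroups, \emph{J. Algebra} 160 (1993), 310--341.

\bibitem{bau72} G. Baumslag, A finitely presented metabelian group with a free abelian derived group of infinite rank, \emph{Proc. Amer. Math. Soc.} 35 (1972), 61--62.

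\bibitem{bau73} G. Baumslag, A finitely presented solvable group that is not residually finite, \emph{Math. Z.} 133 (1973), 125--127.

\bibitem{bs} R. Bieri and R. Strebel, Valuations and finitely presented metabelian groups, \emph{Proc. London Math. Soc.} (3) 41 (1980), 439--464.

\bibitem{cor} Y. de Cornulier, Finitely presented wreath products and double coset decompositions, \emph{Geom. Dedicata} 122 (2006), 89--108.

\bibitem{ein} M. Einsiedler, Invariant subsets and invariant measures for irreducible actions on zero-dimensional groups, \emph{Bull. London Math. Soc.} 36 (2004), 321--331.

\bibitem{fra} D. Francoeur, On maximal subgroups of infinite index in branch and weakly branch groups, arXiv:2004.01696.

\bibitem{gg} T. Gelander and Y. Glasner, Countable primitive groups, \emph{Geom. Funct. Anal.} 17 (2008), 1479--1523.

\bibitem{ggs} T. Gelander, Y. Glasner and G. Soifer, Maximal subgroups of countable groups, a survey, in \emph{Dynamics, Geometry, Number Theory}, University of Chicago Press, 2022, 169--210.

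\bibitem{gri} R. I. Grigorchuk, An example of a finitely presented amenable group not belonging to the class EG, \emph{Sb. Math.} 189 (1998), 75--95.

\bibitem{hall59} P. Hall, On the finiteness of certain soluble groups, \emph{Proc. London Math. Soc.} (3) 9 (1959), 595--622.

\bibitem{hall61} P. Hall, The Frattini subgroups of finitely generated groups, \emph{Proc. London Math. Soc.} (3) 11 (1961), 327--352.

\bibitem{hnn} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 24 (1949), 247--254.

\bibitem{ho} M. Hull and D. Osin, Transitivity degrees of countable groups and acylindrical hyperbolicity, \emph{Israel J. Math.} 216 (2016), 307--353.

\bibitem{kha} O. G. Kharlampovich, A finitely presented solvable group with unsolvable word problem, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 45 (1981), 852--873.

\bibitem{ks} B. Kitchens and K. Schmidt, Markov subgroups of $(\Z/2\Z)^{\Z^2}$, \emph{Contemp. Math.} 135 (1992), 265--283.

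\bibitem{km} S. Krsti\'c and J. McCool, Presenting $GL_n(k\langle T\rangle)$, \emph{J. Pure Appl. Algebra} 141 (1999), 175--183.

\bibitem{led} F. Ledrappier, Un champ markovien peut \^etre d'entropie nulle et m\'elangeant, \emph{C. R. Acad. Sci. Paris S\'er. A} 287 (1978), 561--563.

\bibitem{ms} G. A. Margulis and G. A. Soifer, Maximal subgroups of infinite index in finitely generated linear groups, \emph{J. Algebra} 69 (1981), 1--23.

\bibitem{mil} J. Milnor, \emph{Introduction to Algebraic K-Theory}, Ann. of Math. Stud. 72, Princeton University Press, 1971.

\bibitem{myr} A. Myropolska, The class $\mathcal{MN}$ of groups in which all maximal subgroups are normal, arXiv:1509.08090.

\bibitem{nn} B. H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 34 (1959), 465--479.

\bibitem{per} E. L. Pervova, Everywhere dense subgroups of a group of tree automorphisms, \emph{Proc. Steklov Inst. Math.} 231 (2000), 339--350.

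\bibitem{rib} K. Ribet, On $\ell$-adic representations attached to modular forms, \emph{Invent. Math.} 28 (1975), 245--275.

\bibitem{ry} E. Rowland and R. Yassawi, Automaticity and invariant measures of linear cellular automata, arXiv:1811.01256.

\bibitem{ste} R. Steinberg, \emph{Lectures on Chevalley Groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
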